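# The Bleher–Its double scaling theorem without Riemann–Hilbert problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher and Its found the asymptotics, with error $O(N^{-1})$ on the whole complex plane, of the orthogonal polynomials of the quartic matrix model in the double scaling limit. We give an elementary proof with the same error terms. Two explicit barriers trap the recurrence coefficients. A Riccati equation gives the polynomials away from the turning points, and the maximum modulus principle gives them at the turning points. The existence and complex asymptotics of the Painlevé II $\psi$-function are obtained along the way.

## 1. Introduction

Consider the weight $\exp(-N(tz^2/2+gz^4/4))$, $t<0<g$, and degrees $n$ with $n/N=t^2/4g+O(N^{-2/3})$. The main theorem of Bleher and Its [BI, Theorem 1.2] gives the recurrence coefficients, the norms and the orthogonal polynomials with error $O(N^{-1})$. Their Theorem 1.3 deduces the Painlevé II, sine and Airy limits of the correlation functions.

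**Known proofs.**

- The original proof occupies Sections 3–8 and five appendices of [BI]. It uses the Stokes data of Painlevé II, period equations, a long matching computation and Riemann–Hilbert (RH) theory.
- The simplest later approach I know is that of Claeys and Kuijlaars [CK], which builds on [BDJ] and covers real analytic potentials. It uses signed equilibrium measures, Deift–Zhou steepest descent and the RH problem for Painlevé II. By this method [CKV] obtains the kernel with error $O(N^{-1/3})$ and the recurrence coefficients with error $O(N^{-2/3})$. Reaching $O(N^{-1})$ requires further terms of a Neumann series. Wong and Zhang [WZ] treat the exactly critical quartic weight, also by steepest descent.
- Shcherbina [Sh] avoids RH problems and allows non-analytic potentials. Using perturbation theory for the string equation and resolvent estimates, she obtains the recurrence coefficients, up to the sign of the oscillating term, and weak convergence of the correlation functions. Her theorems do not include the asymptotics of the polynomials.

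**What is new.** The theorem is due to Bleher and Its; the contribution here is the proof. It has three steps.

1. The string equation is monotone for an alternating order. One barrier formula, valid for all degrees, traps its positive solution.
2. The ratio of two consecutive polynomials, or of two consecutive functions of the second kind, omits a half-plane. With the Schwarz–Pick inequality this forces the WKB form, down to distance $O(N^{-1/3})$ from the origin.
3. Rescaling that estimate produces the Painlevé $\psi$-function and its asymptotics. The maximum modulus principle then handles both kinds of turning point.

No RH problem, singular integral equation, equilibrium measure or isomonodromy theory is used. Besides textbook analysis, the inputs are the real Hastings–McLeod solution and the asymptotics of the Airy function. Unlike [CK] and [Sh], the proof is specific to the quartic weight.

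**Borrowed ideas.** The differential equation goes back to Shohat [S], and finding the recurrence coefficients first follows Nevai [N]. Lemma 1 is due to Bonan and Nevai [BN]; we reprove it. The fixed point map is that of Lew and Quarles [LQ], and it is used with upper and lower sequences in [BC]. Duits and Holcomb [DH] combine uniqueness with an approximate solution for discrete Painlevé II, using Newton's method. Comparing two matrix solutions on a circle is the local parametrix idea of the RH method. The map $\zeta$ and the Cauchy integral in (2.7) follow [BI, (4.49) and Appendix F].

## 2. Statement

Rescaling $z$ by $\sqrt{|t|/2g}$ and replacing $N$ by $Nt^2/4g$ reduces the weight to
$$e^{-NV},\qquad V=z^4/4-z^2,$$
with $N$ a large real number. Let $P_k$ be the monic orthogonal polynomials and $h_k$ their squared norms. Put
$$R_0=0,\quad R_k=h_k/h_{k-1},\quad \theta_k=R_k+R_{k+1}-2,\quad \psi_k=h_k^{-1/2}P_ke^{-NV/2},$$
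$$\varepsilon=(2N)^{-1/3},\qquad y_k=\varepsilon(k-N),\qquad \sigma_k=(-1)^{k+1}.$$
Thus $k/N=1+2\varepsilon^2y_k$. Fix $L$ and assume that $y=y_n$ satisfies $|y|\le L$. We study
$$\Psi=\sqrt\pi\,R_n^{1/4}\binom{\psi_n}{\psi_{n-1}}.$$
Write $X^*(z)=\overline{X(\bar z)}$ (entrywise), $\Sigma=\operatorname{diag}(1,-1)$ and $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. For vectors, $X=(I+O(\tau))Y$ means $|X-Y|\le C\tau|Y|$.

### The Hastings–McLeod solution

By [HM], the equation $u''=yu+2u^3$ has a solution on $\mathbb R$ with $u>0$, $u'<0$, $u\sim\operatorname{Ai}(y)$ at $+\infty$ and $u\sim\sqrt{-y/2}$ at $-\infty$. By the equation, all its derivatives decay rapidly at $+\infty$.

At $-\infty$ it has the standard differentiable expansion $\sqrt{-y/2}\,(1+\frac18y^{-3}+\cdots)$. Indeed, the difference $e$ between $u$ and a long partial sum satisfies $e''=ce+O(|y|^{-m})$ with $c\sim2|y|$. Comparison with $C|y|^{-m}+\eta|y|$, $\eta\downarrow0$, gives $e=O(|y|^{-m})$, and the equation controls the derivatives.

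Put $v=y+2u^2$ and
$$R_k^0=1+2\sigma_k\varepsilon u(y_k)+\tfrac12\varepsilon^2v(y_k).\tag{2.1}$$

### WKB data

Let
$$A=\begin{pmatrix}\alpha&\beta\\-\gamma&-\alpha\end{pmatrix},\qquad
\begin{aligned}\alpha&=-\tfrac12z^3-(R_n-1)z,\\ \beta&=\sqrt{R_n}\,(z^2+\theta_n),\\ \gamma&=\sqrt{R_n}\,(z^2+\theta_{n-1}).\end{aligned}$$
Define $A_0,\alpha_0,\beta_0,\theta_k^0$ in the same way from $R^0_k$. With $u,v$ evaluated at $y$, put
$$d=\tfrac14z^4(4-z^2)+2\varepsilon^2yz^2+\varepsilon^4(v^2-4u'^2)+2\sigma_n\varepsilon^5u',$$
$$U=-d+\frac1N\Big(\alpha_0'-\alpha_0\frac{\beta_0'}{\beta_0}\Big),\qquad
T[f]=\Big(\frac{\beta_0}f\Big)^{1/2}\begin{pmatrix}1&0\\-\alpha_0/\beta_0&f/\beta_0\end{pmatrix}.$$
Note that $\det T[f]=1$.

For $|z|\ge K\varepsilon$, with $K$ large, $U=\frac14z^4(z^2-4+O(\varepsilon^2|z|^{-2}))$. By Rouché's theorem, on this set
$$U=\tfrac14z^4(z^2-z_*^2)\big(1+O(\varepsilon^2|z|^{-2})\big),\qquad z_*=2+O(\varepsilon^2)\in\mathbb R.\tag{2.2}$$
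We use two square roots there. The odd function $\mu=\sqrt U$ is cut along $[-z_*,z_*]$ and positive for $z>z_*$. The even function $\mu_1=\sqrt{-U}$ is cut along the rest of the real axis and positive on $(K\varepsilon,z_*)$. In the upper half-plane $\mu=i\mu_1$. Put
$$\xi=\int_{z_*}^z\mu,\qquad \Theta=\frac\pi4+N\int_{z_*}^z\mu_1,\qquad w=(\tfrac32\xi)^{2/3}.$$

With $\nu=(n+\frac12)/N$ we have $\mu=\frac12V'-\nu/z+O(z^{-3})$ at infinity. Define $\ell$ by $\xi=\frac12V-\nu\log z+\ell+o(1)$ as $z\to+\infty$.

Let $\Xi$ be the odd primitive of $\mu_1$. Since $\mu$ is odd, its integral from $z_*$ to $-z_*$ through the upper half-plane is half its integral over a large circle. Hence $-2i\,\Xi(z_*)=-\pi i\nu$, that is,
$$\Theta=N\Xi-\pi n/2.\tag{2.3}$$

### Painlevé data

Let $\hat A(s)$ have the same form as $A$, with entries
$$\hat\alpha=4(-1)^nus,\qquad \hat\beta=4s^2+v+2(-1)^nu',\qquad\hat\gamma=4s^2+v-2(-1)^nu'.$$
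We shall show that $\Phi'=\hat A\Phi$ has a unique solution with
$$\Phi(s)=\binom{\cos(\frac43s^3+ys-\frac{\pi n}2)}{-\sin(\frac43s^3+ys-\frac{\pi n}2)}+O(s^{-1}),\qquad s\to\pm\infty,\tag{2.4}$$
and that $\Phi^*=\Phi$ and $\Phi(-s)=(-1)^n\Sigma\Phi(s)$.

For large $|s|$ put
$$\hat\mu_1=(\det\hat A-\hat\alpha'+\hat\alpha\hat\beta'/\hat\beta)^{1/2}=4s^2+y+O(s^{-2}).$$
Let $\hat\Xi$ be its odd primitive, and let $\hat T$ be $T[\hat\mu_1]$ formed with $\hat\alpha,\hat\beta$. Then
$$\hat\Xi=\tfrac43s^3+ys+O(s^{-1}),\qquad \hat T=I+O(s^{-1}).\tag{2.5}$$
Finally, define
$$\zeta_0=\Big(3\int_0^zx^2\sqrt{1-x^2/4}\,dx\Big)^{1/3},\quad
\zeta=\zeta_0+\varepsilon^2y\,\frac{2\arcsin(z/2)-\zeta_0}{\zeta_0^2},\quad s(z)=\frac{\zeta(z)}{2\varepsilon},\tag{2.6}$$
$$G=T[\mu_1]\,e^{(N\Xi-\hat\Xi\circ s)J}\,(\hat T\circ s)^{-1},\quad
H_0(z)=\frac1{2\pi i}\oint_{|x|=1}\frac{G(x)\,dx}{x-z},\quad H=\frac{H_0}{\sqrt{\det H_0}}.\tag{2.7}$$

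**Theorem 1.** *Fix $0<d_2\le d_1\le\frac12$. As $N\to\infty$, the following hold uniformly in $z$ and in $|y|\le L$.*

**(a)** *$R_k=R_k^0+O(N^{-1})$ for $k=n$, and indeed uniformly for $0\le k\le n$.*

**(b)** *$h_n=2\pi e^{2N\ell}(1+O(N^{-1}))$. Outside the rectangle $|\operatorname{Re}z|<2+d_1$, $|\operatorname{Im}z|<d_2$,*
$$\Psi=\frac\kappa2\Big(I+O\Big(\frac1{N(1+|z|)}\Big)\Big)T[\mu]\binom1{-1}e^{-N\xi},$$
*where the number $\kappa=1+O(N^{-1})$ does not depend on $z$.*

**(c)** *For $d_1\le\operatorname{Re}z\le2-d_1$, $|\operatorname{Im}z|\le d_2$,*
$$\Psi=(I+O(N^{-1}))\,T[\mu_1]\binom{\cos\Theta}{-\sin\Theta}.$$

**(d)** *For $|z-2|\le1$, the function $w$ is analytic, $w'\neq0$, and*
$$\Psi=\sqrt\pi\,(I+O(N^{-1}))\,T[w']\binom{N^{1/6}\operatorname{Ai}(N^{2/3}w)}{N^{-1/6}\operatorname{Ai}'(N^{2/3}w)}.$$

**(e)** *For $|z|\le\frac34$, the functions $\zeta$ and $H$ are analytic, $\zeta'\ne0$, $\det H=1$, and*
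$$\Psi=(I+O(N^{-1}))\,H(z)\,\Phi(s(z)).$$

These regions contain those of [BI]. Since $\Psi(-z)=(-1)^n\Sigma\Psi(z)$, they describe $\Psi$ on the whole plane. By (a), the factor $R_n^{1/4}$ in $\Psi$ may be replaced by $(R_n^0)^{1/4}$.

The correlation functions of the $n\times n$ ensemble are determinants of the kernel $Q_n(x,x')=\sum_{k<n}\psi_k(x)\psi_k(x')$.

**Theorem 2.** *Let $N\to\infty$ and $y_n\to y$. Let $0<|x|<2$, $p=x^2\sqrt{4-x^2}/2\pi$ and $c=2^{4/3}$. Then, locally uniformly in $a,b$,*
$$2\varepsilon\,Q_n(2\varepsilon a,2\varepsilon b)\to\frac{\Phi_1(a)\Phi_2(b)-\Phi_1(b)\Phi_2(a)}{\pi(a-b)},$$
$$\frac1{pN}Q_n\Big(x+\frac a{pN},x+\frac b{pN}\Big)\to\frac{\sin\pi(a-b)}{\pi(a-b)},$$
$$\frac1{cN^{2/3}}Q_n\Big(z_*+\frac a{cN^{2/3}},z_*+\frac b{cN^{2/3}}\Big)\to\frac{\operatorname{Ai}(a)\operatorname{Ai}'(b)-\operatorname{Ai}(b)\operatorname{Ai}'(a)}{a-b}.$$
*Here $\Phi$ is the solution (2.4) for $n=0$.*

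**Comparison with the printed statements.** Parts (a)–(d) use the approximants of [BI]. In (e) we use explicit $H$ and $\zeta$, whereas [BI] defines its pair implicitly. The appendix proves (e) for that pair too. We have corrected the following slips in the arXiv text of [BI].

- Formula (1.72) lacks the factor $2\pi$, (1.88) has an extra factor $\frac12$, and (1.68) lacks a factor $g$ present in (1.58).
- Formula (1.64) omits $\kappa$. Without it, letting $z\to\infty$ would make the formula for $h_n$ exact. The estimate (8.13) proved there has such a constant factor.
- In Theorem 1.3 the normalizing power must be $m$, and the Airy kernel must be centred at the moving edge $z_*$. For general $g$, the scaling that gives $y_n\to y$ is $t=t_c+2^{1/3}g^{1/2}yN^{-2/3}$.

## 3. The recurrence coefficients

For a sequence $S$ put
$$\Pi_k(S)=S_k(S_{k-1}+S_k+S_{k+1}-2)-k/N.$$

**Lemma 1.** *$(R_k)$ is the unique sequence with $S_0=0$, and with $S_k>0$ and $\Pi_k(S)=0$ for all $k\ge1$.*

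*Proof.* Given positive $S_k$, Favard's theorem provides a probability measure $m$, with vanishing odd moments, whose orthonormal polynomials satisfy $xp_k=\sqrt{S_{k+1}}\,p_{k+1}+\sqrt{S_k}\,p_{k-1}$. The recurrence gives
$$\int(p_kp_{k-1})'dm=\frac k{\sqrt{S_k}},\qquad\int V'p_kp_{k-1}\,dm=\sqrt{S_k}\,(S_{k-1}+S_k+S_{k+1}-2).$$
So $\Pi_k(S)=0$ says that
$$\int(f'-NV'f)\,dm=0\tag{3.1}$$
for $f=p_kp_{k-1}$. By parity, (3.1) always holds for $f=p_k^2$. These products have all degrees, so the equations $\Pi_k(S)=0$ are equivalent to (3.1) for all polynomials. Integration by parts shows that $(R_k)$ is a solution.

Conversely, a positive solution has $S_k(S_k-2)\le k/N$, so $S_k=O(\sqrt k)$ for fixed $N$. Hence $\int x^{2j}dm\le(Cj^{1/4})^{2j}$, and all exponential moments of $m$ are finite. Therefore (3.1) extends to $f=e^{i\lambda x}$. This gives $m'=-NV'm$ in the sense of distributions, so $m$ is a multiple of $e^{-NV}dx$. ∎

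**Lemma 2.** *For large $N$ there are sequences $S^-,S^0,S^+$, indexed by $k\ge-1$, such that uniformly for $k\ge0$:*

1. $\sigma_kS_k^-\le\sigma_kS_k^0\le\sigma_kS_k^+$ *and* $S_k^+-S_k^-=O(\varepsilon^3)$;
2. $\pm\sigma_k\Pi_k(S^\pm)>0$;
3. $S_k^\pm>0$ *for odd $k$, and* $S_{k-1}^\pm+S_k^\pm+S_{k+1}^\pm>2$ *for even $k$;*
4. $S_k^0=R_k^0+O(\varepsilon^4)$ *if $y_k\le L+3$, and* $\Pi_k(S^0)=O(\varepsilon^5)$ *if $|y_k|\le L+3$.*

*Proof.* In this proof $y$ is a variable in $[y_{-1},\infty)$. There $\varepsilon u\le\frac12+o(1)$. Write $y_+=\max(y,0)$.

*The barrier.* Let $\mathcal L=-\partial_y^2+y+6u^2$. Differentiating Painlevé II gives $\mathcal L(-u')=u>0$. Also $y+6u^2\ge|y|/2$ for large $|y|$. So for a large constant $\Lambda$, the bounded function $\chi=1-\Lambda u'\ge1$ satisfies
$$\mathcal L\chi=y+6u^2+\Lambda u\ge c(1+|y|).\tag{3.2}$$
For $|\eta|\le\varepsilon$ put
$$u_\eta=u+\eta\chi,\qquad v_\eta=y+2u_\eta^2,\qquad\omega=2u'^2-2uu''.$$
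Let $a=2\varepsilon u_\eta$, and let $b$ be the larger root of
$$(3b+1)(b-1)=2\varepsilon^2v_\eta-\varepsilon^4\omega.\tag{3.3}$$
Set $S_k(\eta)=b(y_k)+\sigma_ka(y_k)$. With $\Delta f(y)=f(y+\varepsilon)-2f(y)+f(y-\varepsilon)$, multiplying out and using (3.3) gives
$$\Pi_k(S(\eta))=\big[b\Delta b-a\Delta a-\varepsilon^4\omega\big]+\sigma_k\big[2a(b-1)+a\Delta b-b\Delta a\big].\tag{3.4}$$

*The residual.* The following bounds are uniform in $y$ and $\eta$. By the asymptotics of $u$, we have $v_\eta=y_++O(1)$, and $u_\eta',v_\eta',\omega$ are bounded with all their derivatives. From (3.3) and its derivatives,
$$b\ge1-O(\varepsilon^2),\qquad b-1=O(\varepsilon^2(1+y_+)),\qquad b^{(j)}=O(\varepsilon^2/b)\quad(j\ge1),$$
$$(6b-2)b''=2\varepsilon^2v_\eta''+O(\varepsilon^4).$$
Put $r=4/(3b+1)$. The functions $v_\eta''$, $u_\eta''$, $u_\eta''''$ decay rapidly at $+\infty$, so they absorb factors $1+y_+$. Taylor's formula therefore gives
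$$b\Delta b=\tfrac12\varepsilon^4v_\eta''+O(\varepsilon^6),\qquad a\Delta a=4\varepsilon^4u_\eta u_\eta''+O(\varepsilon^5),\qquad b\Delta a=2\varepsilon^3ru_\eta''+O(\varepsilon^5),$$
$$2a(b-1)+a\Delta b=2\varepsilon^3ru_\eta v_\eta+O(\varepsilon^5(1+u)).$$
Since $\frac12v_\eta''-4u_\eta u_\eta''=\omega+O(\eta)$, the first bracket in (3.4) is $O(\varepsilon^5)$. Since $u_\eta v_\eta-u_\eta''=\eta\mathcal L\chi+O(\eta^2(1+u))$, we obtain
$$\sigma_k\Pi_k(S(\eta))=2\varepsilon^3\eta\,r\mathcal L\chi+O(\varepsilon^5(1+u)).$$
By (3.2), $r\mathcal L\chi\ge c'(1+u)$. Take $S^0=S(0)$ and $S^\pm=S(\pm M\varepsilon^2)$, with $M$ a large constant. This gives property 2 and, with (3.3), property 4.

Next, $\partial_\eta a=2\varepsilon\chi$ and $\partial_\eta b=\frac a{3b-1}\partial_\eta a$, where $|a|/(3b-1)\le\frac12+o(1)$. Hence $0<\sigma_k\partial_\eta S_k=O(\varepsilon)$, which gives property 1.

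Finally, $S_k=b+a\ge1-o(1)$ for odd $k$. For even $k$ the sum of three terms is $3b+a+o(1)\ge3-o(1)$. This is property 3. ∎

**Proposition 3.** *$R_k=R_k^0+O(\varepsilon^3)$ for all $k\ge0$ with $y_k\le L+3$, and $\theta_k=\theta_k^0+O(\varepsilon^4)$ for $|y_k|\le L+1$.*

*Proof.* Let $\underline S_k\le\overline S_k$ be the two numbers $S_k^\pm$ in increasing order. Properties 1 and 2 give
$$\overline S_k(\underline S_{k-1}+\overline S_k+\underline S_{k+1}-2)>\frac kN>\underline S_k(\overline S_{k-1}+\underline S_k+\overline S_{k+1}-2),\qquad k\ge1.\tag{3.5}$$
Properties 2 and 3 give $\overline S_k>0$ for all $k\ge0$, and $\underline S_0<0$.

For a sequence with $S_0=0$ and for $k\ge1$, let $(\mathcal TS)_k$ be the positive root of
$$x(x+S_{k-1}+S_{k+1}-2)=k/N.$$
This root decreases in $S_{k\pm1}$. By (3.5), $\mathcal T$ preserves the box $\prod_{k\ge1}[\underline S_k,\overline S_k]$; the lower bound is automatic when $\underline S_k\le0$.

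Order sequences by comparing the numbers $\sigma_kS_k$. Then $\mathcal T$ preserves the order, and $S^-$ is the least element of the box. Its iterates converge monotonically to a fixed point, which is positive. By Lemma 1 the fixed point is $(R_k)$. Thus $D_k=R_k-S_k^0=O(\varepsilon^3)$ for all $k$, proving the first claim.

For the second claim put $\vartheta_k=D_k+D_{k+1}$. For $|y_k|\le L+3$, subtracting $\Pi_k(S^0)/S_k^0=O(\varepsilon^5)$ from $\Pi_k(R)/R_k=0$ gives
$$\vartheta_{k-1}+\vartheta_k=\Big(1-\frac{k/N}{R_kS_k^0}\Big)D_k+O(\varepsilon^5)=4\sigma_k\varepsilon u(y_k)D_k+O(\varepsilon^5).$$
In particular $\vartheta_k=-\vartheta_{k-1}+O(\varepsilon^4)$. Subtracting consecutive equations gives
$$\vartheta_{k+1}-\vartheta_{k-1}=-4\sigma_k\varepsilon u(y_k)\vartheta_k+O(\varepsilon^5)=O\big(\varepsilon(|\vartheta_{k-1}|+\varepsilon^4)\big).$$
Let $|y_k|\le L+1$ and $m=\lfloor c/\varepsilon\rfloor$, with $c$ small. Iterating, $|\vartheta_{k+2j}-\vartheta_k|\le\frac12(|\vartheta_k|+\varepsilon^4)$ for $0\le j\le m$. Therefore
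$$|D_k-D_{k+2m}|=\Big|\sum_{j<m}(\vartheta_{k+2j}-\vartheta_{k+2j+1})\Big|\ge m(|\vartheta_k|-C\varepsilon^4).$$
The left side is $O(\varepsilon^3)$, so $\vartheta_k=O(\varepsilon^4)$. Property 4 finishes the proof. ∎

This proves Theorem 1(a). We record two consequences.

**Zeros.** We have $\theta_k=O(\varepsilon^2)$ for all $k\le n$. The row sums of the $n\times n$ Jacobi matrix are at most $\sqrt{R_k}+\sqrt{R_{k+1}}\le\sqrt{4+2\theta_k}$. So the zeros of $P_n$ lie within $O(\varepsilon^2)$ of $[-2,2]$.

**The determinant.** Taylor expansion of (2.1) gives, with upper signs for $\theta_n$,
$$\theta_n,\ \theta_{n-1}=\varepsilon^2(v\mp2\sigma_nu')+\varepsilon^3(\pm\tfrac12v'-\sigma_nuv)+O(\varepsilon^4).\tag{3.6}$$
The equation $\Pi_n(R)=0$ gives $\det A=\frac14z^4(4-z^2)+2\varepsilon^2yz^2+R_n\theta_n\theta_{n-1}$. Insert (3.6), $v'=1+4uu'$ and $R_n=1+2\sigma_n\varepsilon u+O(\varepsilon^2)$. The result is
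$$\det A=d+O(N^{-2}),\quad\text{uniformly on }\mathbb C.\tag{3.7}$$

## 4. The differential equation and a second solution

This section is classical. Let $p_k=h_k^{-1/2}P_k$. Expand $p_n'$ in the $p_k$, integrate by parts, and use orthogonality and the Christoffel–Darboux formula:
$$p_n'(z)=N\sqrt{R_n}\int\frac{V'(x)-V'(z)}{x-z}\,p_n(x)\big[p_n(x)p_{n-1}(z)-p_{n-1}(x)p_n(z)\big]e^{-NV(x)}dx.$$
The quotient is $x^2+xz+z^2-2$, so $p_n'=N(\beta p_{n-1}-R_nzp_n)$. With the same identity for $n-1$ and the recurrence, this gives
$$\Psi'=NA\Psi.\tag{4.1}$$

For $\operatorname{Im}z>0$ define
$$\phi_k(z)=\frac{e^{NV(z)/2}}{\pi i}\int_{\mathbb R}\frac{\psi_k(x)e^{-NV(x)/2}}{x-z}\,dx,\qquad F=\sqrt\pi\,R_n^{1/4}\binom{\phi_n}{\phi_{n-1}}.$$
Moving the contour shows that $F$ extends to an entire function. The Cauchy transform commutes with differentiation. Applied to $p_ke^{-NV}$ with $k\ge3$, it also commutes with multiplication by cubic polynomials, by orthogonality. Hence $F$ solves (4.1).

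The Plemelj formula, the Christoffel–Darboux formula and parity give, respectively,
$$F+F^*=2\Psi,\qquad\det(2\Psi,F)=2i,\qquad F(-z)=(-1)^n\Sigma F^*(z).\tag{4.2}$$

We also have
$$\operatorname{Im}(\psi_{n-1}/\psi_n)<0<\operatorname{Im}(\phi_{n-1}/\phi_n)\qquad(\operatorname{Im}z>0).\tag{4.3}$$
To see this, let $x_k$ solve the three-term recurrence and put $j_k=\sqrt{R_k}\operatorname{Im}(x_k\bar x_{k-1})$. Then $j_{k+1}-j_k=|x_k|^2\operatorname{Im}z$. For $x_k=\psi_k$ we have $j_0=0$, so $j_n>0$.

The $\phi_k$ solve the recurrence for $k\ge1$ and are square summable by Bessel's inequality. Since $R_k=O(\sqrt k)$ for fixed $N$, we get $\liminf|j_k|=0$. Thus $j_n=-\operatorname{Im}z\sum_{k\ge n}|\phi_k|^2$. This is negative, because the determinant identity prevents two consecutive $\phi_k$ from vanishing. So (4.3) holds.

## 5. Away from the turning points

In the upper half-plane define
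$$e_-=T[\mu]\binom1{-1}e^{-N\xi}=T[\mu_1]\binom1{-i}e^{-i\Theta},\qquad
e_+=iT[\mu]\binom11e^{N\xi}=T[\mu_1]\binom1ie^{i\Theta},$$
and continue these functions analytically across the real axis where needed. Put
$$\mathcal E=(e_-,e_+),\qquad\tau=N^{-1}(1+|z|^{-3}).$$
For a vector function $X$ write $[X]=(X^*,X)$. With $\Gamma=\begin{pmatrix}1&0\\1&1\end{pmatrix}$, we have $[F]\Gamma=(2\Psi,F)$.

Fix a small $\delta\le d_2$, and then a large $K$. Define
$$\begin{aligned}
\mathcal O&=\{\operatorname{dist}(z,[-2,2])\ge\delta\},\qquad \mathcal D=\{|z-3|\le\tfrac1{10}\},\\
\mathcal S&=\{K\varepsilon\le|z|\le4,\ \delta\le\arg z\le\pi-\delta\},\\
\mathcal B&=\{K\varepsilon\le\operatorname{Re}z\le2-\delta,\ |\arg z|\le\tfrac\pi6\}\cup\{\delta\le\operatorname{Re}z\le2-\delta,\ |\arg z|\le\tfrac\pi4\}.
\end{aligned}$$

**Proposition 4.** *There is $\kappa=1+O(N^{-1})$ such that $2\Psi=\kappa(I+O(N^{-1}|z|^{-1}))e_-$ on $\mathcal O$. Moreover,*
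$$[F]=(I+O(\tau))\,\mathcal E\ \text{ on }\mathcal B,\qquad[F]\Gamma=(I+O(\tau))\,\mathcal E\ \text{ on }\mathcal S\cup\mathcal D.\tag{5.1}$$

*Proof.* **Step 1: Liouville's transformation.** Let $X$ solve (4.1). Eliminating $X_2$ gives
$$X_1''-\frac{\beta'}\beta X_1'=\Big[-N^2\det A+N\Big(\alpha'-\alpha\frac{\beta'}\beta\Big)\Big]X_1.$$
By (3.7) and Proposition 3, the bracket equals $N^2\mu^2+O(1)$ for $|z|\ge K\varepsilon$. Put $f=(\beta/\mu)^{1/2}$ and $X_1=fW$, and let a dot denote $d/d(N\xi)$. On our regions $f'/f=O(|z|^{-1})$ and $f''/f=O(|z|^{-2})$. Hence
$$\ddot W=(1+q)W,\qquad q=O(q_0),\qquad q_0=\frac{1+|z|^{-2}}{N^2|\mu|^2}.\tag{5.2}$$
The vector $X$ is recovered from
$$X=f\begin{pmatrix}1&0\\(-\alpha+f'/Nf)/\beta&\mu/\beta\end{pmatrix}\binom W{\dot W}.\tag{5.3}$$
For bounded $z$ in our regions, the matrix in (5.3), including the factor $f$, is $T[\mu]+O(\tau)$ by Proposition 3. There $T[\mu]$ and its inverse are bounded.

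The function $\rho=\dot W/W$ satisfies the Riccati equation
$$\rho^2-1=q-\rho'/(N\mu).\tag{5.4}$$
In Steps 2 and 3, upper signs refer to $X=F$ on $\mathcal S$, and lower signs to $X=\Psi$ on $\mathcal S\cup\mathcal O$. Each use of Cauchy's estimate is on discs of radius $c|z|$ and shrinks the region slightly. We therefore start from slightly larger regions of the same shape.

**Step 2: $|\rho\mp1|\le\frac12$.** Put $m=X_2/X_1$. By (4.3) and the Schwarz–Pick inequality, $|m'|\le|m|/\operatorname{Im}z$ in the upper half-plane. Equation (4.1) gives
$$\beta m+\gamma/m=-2\alpha-m'/(Nm).$$
Divide by $z^2$. On $\mathcal S$, both $\beta/z^2$ and $\gamma/z^2$ are $1+O(\varepsilon/|z|)$, and the right side becomes $z+O(\varepsilon/|z|)$. So $m$ is within $O(1/K)$ of one of the roots $\frac12(z\pm\sqrt{z^2-4})$ of $m+1/m=z$.

The imaginary parts of these roots have opposite signs and are bounded away from zero on $\mathcal S$. Thus (4.3) selects the root, and
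$$\rho=\frac{\alpha+\beta m}\mu+O(\tau)=\pm1+O(1/K).$$

On $\mathcal O$ we use $\psi_n'/\psi_n=\sum_j(z-x_j)^{-1}-NV'/2$, where the $x_j$ are the zeros of $P_n$. Their location shows that $\rho$ is analytic and bounded, and tends to $-1$ at infinity. By (5.4) and Cauchy's estimate, $\rho^2=1+O(N^{-1})$. Since $\mathcal O$ is connected, $\rho=-1+O(N^{-1})$.

**Step 3: the sharp estimate.** By (5.4) and Step 2,
$$|\rho\mp1|\le|q|+|\rho'|/(N|\mu|).$$
One use of Cauchy's estimate gives $\rho\mp1=O(q_0+(N|z\mu|)^{-1})$. A second gives $\rho\mp1=O(q_0)$. Consequently
$$(\log W\mp N\xi)'=N\mu(\rho\mp1)=O\big(N^{-1}(|z|^{-3}+|z|^{-4})\big).$$
Integrate along rays and circular arcs, from $i$ in $\mathcal S$ and from infinity in $\mathcal O$. We find that $We^{\mp N\xi}$ is a nonzero constant times $1+O(\tau)$ on $\mathcal S$, and times $1+O(N^{-1}|z|^{-2})$ on $\mathcal O$.

On $\mathcal O$ we also have $\mu+\alpha_0=O(|z|)$ and $\alpha-\alpha_0=O(|z|/N)$. Moreover $\beta/\beta_0=(R_n/R_n^0)^{1/2}(1+O(N^{-1}|z|^{-2}))$. So (5.3) gives
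$$\Psi_2/\Psi_1=-(\mu+\alpha_0)/\beta_0+O(N^{-1}|z|^{-1}).$$
Altogether, there are constants $\kappa,\kappa_+$ with
$$2\Psi=\kappa(I+O(N^{-1}|z|^{-1}))e_-\ \text{ on }\mathcal O,$$
$$2\Psi=\kappa(I+O(\tau))e_-,\qquad F=\kappa_+(I+O(\tau))e_+\ \text{ on }\mathcal S.$$
Letting $z\to+\infty$ shows that $\kappa>0$.

**Step 4: the formula for $F$ extends to $\mathcal B\cup\mathcal D$.** On $\mathcal B$, the arguments of $z^2$ and $\sqrt{4-z^2}$ have opposite signs. Their moduli are at most $2|\arg z|$ and $\pi/4$, respectively. With (2.2), this gives $\operatorname{Re}\mu_1\ge c|\mu_1|$ on $\mathcal B$.

Every point of $\mathcal B$ is therefore reached from $\mathcal S$ by a downward vertical segment along which $\operatorname{Re}\xi$ increases. Every point of $\mathcal D$ is reached from $\mathcal S$ by a segment of length $0.3$ and direction $e^{-i\pi/4}$. Along it $|\arg\mu|<\pi/4$, so again $\operatorname{Re}\xi$ increases. On all these segments $\int N|q\,d\xi|=O(\tau)$.

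The vector $Y=e^{-N\xi}(W,\dot W)^T$ solves
$$\dot Y=\begin{pmatrix}-1&1\\1+q&-1\end{pmatrix}Y.$$
For $q=0$, the propagator along such a segment has norm $1$ and fixes $(1,1)^T$. By Duhamel's formula and Gronwall's inequality, $Y$ remains the same constant times $(1,1)^T+O(\tau)$. This is the claim.

**Step 5: the constants.** Evaluate (4.2) at $z=1+i/2\in\mathcal B\cap\mathcal S$. There $|e_+||e_-|=O(1)$, and $|e_+|/|e_-|$ is exponentially small. Also $e_+^*=e_-$ on $\mathcal B$, and $\det\mathcal E=2i$. The first two identities in (4.2) give
$$\kappa=\bar\kappa_+(1+O(N^{-1})),\qquad\kappa\kappa_+=1+O(N^{-1}).$$
Since $\kappa>0$, both constants are $1+O(N^{-1})$.

We now have (5.1) column by column. The matrix form follows because $\mathcal E$ is a bounded matrix with bounded inverse, multiplied on the right by a diagonal matrix. ∎

**Proof of Theorem 1(b) and (c).** The formula for $\Psi$ in (b) is part of Proposition 4. Comparing its first components as $z\to+\infty$ gives
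$$2\sqrt\pi\,R_n^{1/4}h_n^{-1/2}=\sqrt2\,\kappa\,(R_n^0)^{1/4}e^{-N\ell},$$
which is the formula for $h_n$. For (c), multiply the first relation in (5.1) by $(\frac12,\frac12)^T$. ∎

## 6. The turning points

At each turning point we find a model that satisfies the same two relations (5.1) as $F$. In the quotient of the two matrices, $\Gamma$ cancels.

### 6.1. The edge: proof of (d)

Put $g(z)=\frac12z^2\sqrt{z+2}$. By (2.2), $w$ is analytic near the disc $|z-2|\le1$ and converges uniformly there to
$$(z-2)k^{2/3},\qquad k(z)=\tfrac32\int_0^1\sqrt x\,g(2+x(z-2))\,dx.$$
In the closed upper half-disc, $\arg g$ and hence $\arg k$ lie in $[0,\pi/2)$. So the limiting derivative $gk^{-1/3}$ has positive real part. Thus $\operatorname{Re}w'\ge c$ on the disc, and $\operatorname{Im}w\ge c\operatorname{Im}z$ in its upper half.

Let $\mathcal A(x)=\operatorname{Ai}(x)+i\operatorname{Bi}(x)=2e^{\pi i/3}\operatorname{Ai}(e^{-2\pi i/3}x)$, and put
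$$F_{\rm Ai}=\sqrt\pi\,T[w']\binom{N^{1/6}\mathcal A(N^{2/3}w)}{N^{-1/6}\mathcal A'(N^{2/3}w)}.$$
The Wronskian of $\operatorname{Ai}$ and $\operatorname{Bi}$ is $1/\pi$, so $\det[F_{\rm Ai}]=2i$. For $|\arg x|\le\pi-c$ we have [O]
$$\binom{\operatorname{Ai}(x)}{\operatorname{Ai}'(x)}=\frac{e^{-\frac23x^{3/2}}}{2\sqrt\pi}\binom{x^{-1/4}(1+O(|x|^{-3/2}))}{-x^{1/4}(1+O(|x|^{-3/2}))}.$$
Also $T[w']\operatorname{diag}(w^{-1/4},w^{1/4})=T[\mu]$. On the circle $|z-2|=1$ it follows that
$$\begin{aligned}F_{\rm Ai}&=(I+O(N^{-1}))e_+&&(0\le\arg w\le4\pi/3),\\
F_{\rm Ai}+F_{\rm Ai}^*&=(I+O(N^{-1}))e_-&&(0\le\arg w\le\pi-c).\end{aligned}$$

So $F_{\rm Ai}$ satisfies the first relation in (5.1) on a short arc around $z=1$. It satisfies the second on the rest of the upper semicircle, which lies in $\mathcal S\cup\mathcal D$ if $\delta$ is small.

The analytic matrix $E=[F][F_{\rm Ai}]^{-1}$ is therefore $I+O(N^{-1})$ on the upper semicircle. Since $E^*=E$, this holds on the whole circle, and by the maximum modulus principle on the disc. Finally $2\Psi=E(F_{\rm Ai}+F_{\rm Ai}^*)$, which is (d). ∎

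### 6.2. The Painlevé function

Put $\hat e_\pm=\hat T\binom1{\pm i}e^{\pm i(\hat\Xi-\pi n/2)}$ and $\hat{\mathcal E}=(\hat e_-,\hat e_+)$.

**Proposition 5.** *The system $X'=\hat AX$ has a solution $\hat F$ with $\det[\hat F]=2i$ and $\hat F(-s)=(-1)^n\Sigma\hat F^*(s)$ such that, for large $|s|$ and uniformly in $|y|\le L$,*
$$\begin{aligned}[\hat F]&=(I+O(|s|^{-3}))\,\hat{\mathcal E}&&(|\arg s|\le\pi/6),\\
[\hat F]\Gamma&=(I+O(|s|^{-3}))\,\hat{\mathcal E}&&(\delta\le\arg s\le\pi-\delta).\end{aligned}\tag{6.1}$$
*If $N\to\infty$ and $y_n\to y$ with $n$ fixed modulo $4$, then $F(2\varepsilon s)\to\hat F(s)$ locally uniformly on $\mathbb C$.*

*Proof.* Take any such sequence; one exists for every $y$ and every residue. The function $F(2\varepsilon s)$ solves a linear system with matrix $\varepsilon^{-2}A(2\varepsilon s)$. By Proposition 3 and (3.6), this matrix tends to $\hat A(s)$ locally uniformly.

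By (5.1), $F(2\varepsilon K)$ is bounded. Hence a subsequence of $F(2\varepsilon s)$ converges locally uniformly to a solution $\hat F$. At $z=2\varepsilon s$, $|s|\ge K$, we have $T[\mu_1]\to\hat T$, $N\Xi\to\hat\Xi$ and $\tau\to\frac14|s|^{-3}$. Passing to the limit in (4.2) and (5.1), with (2.3), gives the stated properties.

The fundamental matrix $[\hat F]$ has bounded inverse on $[K,\infty)$, so no nonzero solution tends to $0$ at $+\infty$. Thus (6.1) determines $\hat F$, and the whole sequence converges. ∎

Set $\Phi=\frac12(\hat F+\hat F^*)$. It is real and has the required parity. By (6.1), (2.5) and parity it satisfies (2.4), and the last paragraph of the proof shows that it is unique. The same compactness argument shows that $\hat F$ is continuous in $y$.

### 6.3. The origin: proof of (e)

Write $\zeta_0=zk^{1/3}$, where now $k=3\int_0^1x^2\sqrt{1-x^2z^2/4}\,dx$. For $|z|<2$ we have $|\arg k|<\pi/4$. So $\zeta_0'=\sqrt{1-z^2/4}\,k^{-2/3}$ has positive real part.

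Both $\zeta_0$ and $2\arcsin(z/2)$ are $z+O(z^3)$, so the correction in (2.6) is analytic at $0$. Hence $\zeta$ is analytic, odd and real, and $\operatorname{Re}\zeta'\ge c$ on $|z|\le1$. Integrating from the two axes shows that there
$$\operatorname{Re}\zeta\asymp\operatorname{Re}z,\qquad\operatorname{Im}\zeta\asymp\operatorname{Im}z.\tag{6.2}$$

On any fixed annulus $r\le|z|\le1$,
$$\mu_1=z^2\sqrt{1-z^2/4}+\frac{\varepsilon^2y}{\sqrt{1-z^2/4}}+O(N^{-1}).$$
Taking odd primitives and using (2.6) and (2.5),
$$N\Xi=N\big(\tfrac13\zeta_0^3+2\varepsilon^2y\arcsin\tfrac z2\big)+O(1)=N\big(\tfrac13\zeta^3+\varepsilon^2y\zeta\big)+O(1)=\hat\Xi(s(z))+O(1).$$
Thus $G=\mathcal E\,(\hat{\mathcal E}\circ s)^{-1}$ is bounded on the annulus. No finer matching is needed.

Put $E(z)=[F](z)\,[\hat F](s(z))^{-1}$. It is analytic for $|z|\le1$ and has determinant $1$. Take $\delta$ small. By (6.2), at each point of the annulus in the first quadrant, either the first relations in (5.1) and (6.1) both apply, or the second relations both apply. Since $|s(z)|^{-3}=O(N^{-1})$, in both cases
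$$E=(I+O(N^{-1}))\,G\,(I+O(N^{-1}))=G+O(N^{-1}).$$
Both $E$ and $G$ satisfy $X^*=X$ and $X(-z)=\Sigma X(z)\Sigma$. So this estimate holds on the whole annulus.

By the maximum modulus principle, $E$ is bounded on the unit disc. By Cauchy's formula, $E=H_0+O(N^{-1})$ for $|z|\le\frac34$. Hence $\det H_0=1+O(N^{-1})$, the matrix $H$ is well defined, and $E=(I+O(N^{-1}))H$. Finally $\Psi=E\,\Phi(s(z))$. This proves (e) and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

By the Christoffel–Darboux formula,
$$Q_n(x,x')=\frac{\det(\Psi(x),\Psi(x'))}{\pi(x-x')}.$$
This is unchanged when $\Psi$ is multiplied by a constant matrix of determinant $1$. The estimates below are locally uniform in complex $a$, so Cauchy's formula covers the diagonal $a=b$.

*Origin.* By Proposition 5, $\Psi(2\varepsilon a)\to\Phi(a)$ along each residue class of $n$ modulo $4$. Conjugation by $J$ interchanges the matrices $\hat A$ for even and odd $n$. By uniqueness, the solution (2.4) for general $n$ is $e^{-\pi nJ/2}$ times the one for $n=0$. So the limit kernel does not depend on the class.

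*Bulk.* By symmetry take $x>0$. Since $\mu_1(x)\to\pi p$, part (c) gives
$$\Psi\Big(x+\frac a{pN}\Big)=T[\mu_1](x)\binom{\cos(\Theta(x)+\pi a)}{-\sin(\Theta(x)+\pi a)}+o(1).$$
The determinant therefore tends to $\sin\pi(a-b)$.

*Edge.* Let $z=z_*+a/(cN^{2/3})$. Since $w'(z_*)\to4^{2/3}=c$, we have $N^{2/3}w(z)\to a$. Also $T[w'](z)=T[w'](z_*)+O(N^{-2/3})$. Part (d) gives
$$\Psi(z)=\sqrt\pi\,T[w'](z_*)\operatorname{diag}(N^{1/6},N^{-1/6})\left[\binom{\operatorname{Ai}(a)}{\operatorname{Ai}'(a)}+o(1)\right],$$
and the Airy kernel follows. ∎

## Appendix. Part (e) with the gauge of Bleher and Its

This appendix is not used above. It shows that (e) holds for every solution of the equations by which [BI] defines its gauge matrix and change of variable.

Let $\Omega^0=\{|\operatorname{Re}z|\le d_1,\ |\operatorname{Im}z|\le d_2\}$. Suppose that on a fixed neighbourhood of $\Omega^0$ we are given:

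- a real number $\tilde y=y+O(\varepsilon^2)$;
- an odd, real, analytic function $\tilde\zeta=\zeta+O(N^{-1})$;
- a bounded analytic matrix $\tilde H$ with $\det\tilde H=1$, $\tilde H(-z)=\Sigma\tilde H(z)\Sigma$ and $\tilde H(0)\to I$.

Put $\tilde s=\tilde\zeta/2\varepsilon$, $B=N^{-1}\tilde s'\hat A(\tilde s;\tilde y)$ and $Q=\tilde H'\tilde H^{-1}$. Suppose that near $\partial\Omega^0$,
$$\tilde HB\tilde H^{-1}=A_0+O(N^{-1}),\qquad\det B=d+N^{-1}\operatorname{tr}(A_0Q)+O(N^{-2}).\tag{A.1}$$
These are the defining equations (4.50) and (4.82) of [BI], where $\tilde H$ and $\tilde s$ are called $V$ and $N^{1/3}\zeta$.

**Claim.** $\Psi=(I+O(N^{-1}))\,\tilde H\,\Phi(\tilde s;\tilde y)$ *on* $\Omega^0$.

*Proof.* Put $E=[F]\,(\tilde H[\hat F](\tilde s;\tilde y))^{-1}$. Replacing $\zeta,y$ by $\tilde\zeta,\tilde y$ changes the phase in §6.3 by $O(1)$. So $E$ is bounded on a neighbourhood of $\Omega^0$, and hence so is $E'$. We have
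$$E'=N(AE-E\tilde A),\qquad\tilde A=\tilde HB\tilde H^{-1}+Q/N.$$
Near $\partial\Omega^0$, (A.1) and (3.7) give $\tilde A=A+O(N^{-1})$ and $\det\tilde A=\det A+O(N^{-2})$.

Put $P=A/\sqrt{\det A}$ and $\tilde P=\tilde A/\sqrt{\det\tilde A}$, using the even square roots close to $\mu_1$. Then $P^2=\tilde P^2=-I$, $\tilde P=P+O(N^{-1})$, and
$$E'=N\sqrt{\det A}\,(PE-E\tilde P)+O(N^{-1}).$$
So $E$ commutes with $P$ up to $O(N^{-1})$. Therefore
$$E=aI+bP+O(N^{-1}),\qquad a=\tfrac12\operatorname{tr}E,\qquad b=-\tfrac14\operatorname{tr}\big((P+\tilde P)E\big).$$
Now $\operatorname{tr}\big((P+\tilde P)(PE-E\tilde P)\big)=0$ and $\operatorname{tr}P'=\operatorname{tr}(PP')=0$. It follows that $b'=O(N^{-1})$. Since $b$ is odd, $b=O(N^{-1})$ on $\partial\Omega^0$.

Then $\det E=1$ gives $E=\pm I+O(N^{-1})$ on $\partial\Omega^0$, and hence on $\Omega^0$. By §6.2, $E(0)\to I$, so the sign is $+$. ∎

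## References

[BC] M. Breden, H. Chu, *Numerical analysis of differential equations on weighted Sobolev spaces: beyond classical orthogonal polynomials*, arXiv:2501.13672.

[BDJ] J. Baik, P. Deift, K. Johansson, *On the distribution of the length of the longest increasing subsequence of random permutations*, J. Amer. Math. Soc. 12 (1999), 1119–1178.

[BI] P. Bleher, A. Its, *Double scaling limit in the random matrix model: the Riemann–Hilbert approach*, Comm. Pure Appl. Math. 56 (2003), 433–516. Numbering refers to arXiv:math-ph/0201003.

[BN] S. Bonan, P. Nevai, *Orthogonal polynomials and their derivatives, I*, J. Approx. Theory 40 (1984), 134–147.

[CK] T. Claeys, A. B. J. Kuijlaars, *Universality of the double scaling limit in random matrix models*, Comm. Pure Appl. Math. 59 (2006), 1573–1603.

[CKV] T. Claeys, A. B. J. Kuijlaars, M. Vanlessen, *Multi-critical unitary random matrix ensembles and the general Painlevé II equation*, Ann. of Math. 168 (2008), 601–641.

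[DH] M. Duits, D. Holcomb, *A double scaling limit for the d-PII equation with boundary conditions*, arXiv:2304.02918.

[HM] S. P. Hastings, J. B. McLeod, *A boundary value problem associated with the second Painlevé transcendent and the Korteweg–de Vries equation*, Arch. Rational Mech. Anal. 73 (1980), 31–51.

[LQ] J. S. Lew, D. A. Quarles, *Nonnegative solutions of a nonlinear recurrence*, J. Approx. Theory 38 (1983), 357–379.

[N] P. Nevai, *Asymptotics for orthogonal polynomials associated with $\exp(-x^4)$*, SIAM J. Math. Anal. 15 (1984), 1177–1187.

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974, Chapter 11.

[S] J. Shohat, *A differential equation for orthogonal polynomials*, Duke Math. J. 5 (1939), 401–417.

[Sh] M. Shcherbina, *Double scaling limit for matrix models with non analytic potentials*, J. Math. Phys. 49 (2008); arXiv:cond-mat/0511161.

[WZ] R. Wong, L. Zhang, *Global asymptotics for polynomials orthogonal with exponential quartic weight*, Asymptot. Anal. 64 (2009).
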